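\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\trans}[1]{{}^t\!{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Trace}{Trace}

\begin{document}

\title{A Midpoint Identity for Properly Discontinuous\\
Actions of $\Z^k$ on $\R^{k+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textit{Mathematics Subject Classifications\/} (2020):
Primary: 57S30; Secondary: 22E25, 22E40, 58H15

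\medskip\noindent
\textit{Key words\/}: properly discontinuous action, deformation space,
unipotent affine group, Cayley transform.

\begin{abstract}
We give a short proof of the theorem of Kobayashi and Nasrin that
classifies the properly discontinuous actions of $\Z^k$ on $\R^{k+1}$
through a certain two-step nilpotent affine group.
The displacement of a point under $n\in\Z^k$ becomes linear in $n$ when
it is expressed in terms of the midpoint between the point and its image.
Proper discontinuity thereby reduces to the injectivity of a pencil of
matrices. Neither a syndetic hull nor a properness criterion for
nilpotent Lie groups is needed. The deformation space is then obtained by
an orthogonal projection.
\end{abstract}

\section{Proper discontinuity and deformation}

The subject of this article is how to decide, directly from the
definition, which members of a family of unipotent affine actions of
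$\Z^k$ are properly discontinuous.

\subsection{Discontinuous groups --- the nilpotent case}

Let a Lie group $G$ act on a manifold $M$. A subgroup of $G$ acts
\textit{properly discontinuously} if, for each compact $S\subset M$, only
finitely many of its elements $g$ satisfy $gS\cap S\ne\emptyset$. Such a
subgroup is necessarily discrete. For a finitely generated group
$\Gamma$, we give $\Hom(\Gamma,G)$ the topology of pointwise convergence.
Following \cite{kobayashi93,KN}, the \textit{parameter space}
$R(\Gamma,G;M)$ consists of the injective $\varphi\in\Hom(\Gamma,G)$ whose
image acts properly discontinuously and freely on $M$. Its quotient by
conjugation,
$$
\T(\Gamma,G;M):=R(\Gamma,G;M)/G,
$$
is the \textit{deformation space}.

Even for unipotent affine actions, discreteness and freeness together do
not give proper discontinuity:

\begin{exam}
Let $(n_1,n_2)\in\Z^2$ act on $\R^3$ by
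$$
(v_1,v_2,t)\mapsto(v_1+tn_1+2n_2,\ v_2+n_1+tn_2,\ t).
$$
These affine maps form a discrete group, which acts freely because
$\sqrt2$ is irrational. However, every orbit in the plane $t=\sqrt2$ is
dense in a line.
\end{exam}

The usual method is therefore to pass to a connected group. One embeds
$\varphi(\Gamma)$ cocompactly in a connected subgroup $L$, its syndetic
hull, transfers the question to $L$ by \cite[Lemma~2.3]{kobayashi89}, and
applies a theorem saying that a free action of $L$ is proper.
Lipsman \cite{lipsman} conjectured such a theorem for homogeneous spaces
of simply connected nilpotent Lie groups. It was proved for two-step
groups by Nasrin \cite{nasrin}, and for three-step groups by
Baklouti--Khlif \cite{BK} and Yoshino \cite{yoshino3}; see also P\"uttmann
\cite{puttmann}. It fails for four-step groups \cite{yoshino4}.

By this method, with Nasrin's criterion as the essential input, Kobayashi
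and Nasrin \cite{KN} determined the parameter space and the deformation
space for $\Gamma=\Z^k$, $M=\R^{k+1}$ and the group $G$ of
Section~\ref{SS:group}. For later work on Heisenberg groups and other
two-step groups we refer to \cite{BEK,BKY,barmeier} and the monograph
\cite{baklouti}.

\subsection{Summary of this article}

We reprove both main results of \cite{KN} for all $k\ge1$: the description
of the parameter space (Theorem~\ref{T:R}), and that of the deformation
space (Theorem~\ref{T:T}) with its dimension formula
(Corollary~\ref{C:dim}). The statements and the parametrization are those
of Kobayashi and Nasrin. None of the results quoted above is used in the
proofs.

The argument rests on one identity. To each homomorphism
$\varphi:\Z^k\to G$ we attach a pencil of $(k+1)\times k$ matrices
$A_\lambda$ such that
$$
\varphi(n)p=q\iff q-p=A_\lambda n,
\qquad\text{where }\lambda=\tfrac12(p_{k+1}+q_{k+1}).
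$$
If $p$ and $q$ stay in a compact set, so does $\lambda$, however large $n$
may be. It follows in a few lines that $\varphi$ lies in the parameter
space exactly when every $A_\lambda$ is injective.

This replaces the whole chain of reductions in \cite[\S4]{KN}: the
extension of $\varphi$ to $\R^k$, the comparison of its injectivity with
the discreteness of $\varphi(\Gamma)$, the transfer of properness,
Nasrin's criterion, and the computation of the conjugates of the isotropy
algebra. To our knowledge, no earlier proof avoids the connected group and
its properness criterion. The antecedents of our argument are recorded in
Remark~\ref{R:credit}.

\section{Description of the parameter space}

In this section we fix the notation, which follows \cite[\S2]{KN}, and
state the main theorem. The proofs are in Section~\ref{S:proof}.

\subsection{The affine group $G$}\label{SS:group}

Let $k\ge1$ and $\Gamma:=\Z^k$. Vectors are columns, and
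$\langle\ ,\ \rangle$ and $|\cdot|$ are the Euclidean inner product and
norm. The group $G$ consists of the matrices
$$
g(\vec x,\vec y,z):=
\begin{pmatrix}
I_k&\vec x&\vec y+\frac12z\vec x\\ 0&1&z\\ 0&0&1
\end{pmatrix}
\qquad(\vec x,\vec y\in\R^k,\ z\in\R).
$$
It acts affinely on $\R^{k+1}=\R^k\times\R$ by
\begin{equation}\label{E:action}
g(\vec x,\vec y,z)(\vec v,t)
=\bigl(\vec v+\vec y+(t+\tfrac12z)\vec x,\ t+z\bigr).
\end{equation}
Thus $\R^{k+1}\simeq G/H$, where
$H=\{g(\vec x,\vec0,0):\vec x\in\R^k\}$ is the stabilizer of the origin.
Matrix multiplication gives
\begin{equation}\label{E:product}
g(\vec x,\vec y,z)\,g(\vec x\,',\vec y\,',z')
=g\bigl(\vec x+\vec x\,',\
\vec y+\vec y\,'+\tfrac12(z'\vec x-z\vec x\,'),\ z+z'\bigr).
\end{equation}

\subsection{Description of $\Hom(\Gamma,G)$}

For $X,Y\in M(k,\R)$ and $\vec z\in\R^k$, define a map $\Gamma\to G$ by
$$
\varphi_{X,Y,\vec z}(n):=g(Xn,Yn,\langle\vec z,n\rangle).
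$$
We put
\begin{align*}
M_1&:=\R^k\times M(k,\R)\times(\R^k\setminus\{\vec0\}),
&\Psi_1(\vec x,Y,\vec z)&:=\varphi_{\vec x\,\trans{\vec z},\,Y,\,\vec z},\\
M_2&:=M(k,\R)\times M(k,\R),
&\Psi_2(X,Y)&:=\varphi_{X,Y,\vec0}.
\end{align*}

\begin{prop}\label{P:hom}
$\Psi_1\cup\Psi_2$ is a bijection from the disjoint union $M_1\cup M_2$
onto $\Hom(\Gamma,G)$.
\end{prop}

\subsection{Description of $R(\Gamma,G;\R^{k+1})$}

Consider the subsets
\begin{align*}
M_1^r&:=\{(\vec x,Y,\vec z)\in M_1:\rank(\trans Y,\vec z)=k\},\\
M_2^r&:=\{(X,Y)\in M_2:\det(Y-\lambda X)\ne0
\text{ for all }\lambda\in\R\}.
\end{align*}

\begin{thm}[{Kobayashi--Nasrin \cite[\S2.3]{KN}}]\label{T:R}
$\Psi_1\cup\Psi_2$ restricts to a bijection
$$
M_1^r\cup M_2^r\xrightarrow{\ \sim\ }R(\Gamma,G;\R^{k+1}).
$$
\end{thm}

\section{Proof of Theorem~\ref{T:R}}\label{S:proof}

We first list the homomorphisms, by the commutation argument of
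\cite[\S3.1]{KN}. We then test all of them for proper discontinuity at
once.

\subsection{Proof of Proposition~\ref{P:hom}}

The two factors in \eqref{E:product} commute if and only if
$z'\vec x=z\vec x\,'$, that is, if and only if their coordinates add under
multiplication. As $\Gamma$ is abelian, the coordinates of a homomorphism
$\varphi$ are therefore additive, and $\varphi=\varphi_{X,Y,\vec z}$ for a
unique triple $(X,Y,\vec z)$. For the same reason, $\varphi_{X,Y,\vec z}$
is a homomorphism if and only if
$$
\langle\vec z,m\rangle Xn=\langle\vec z,n\rangle Xm
\qquad(m,n\in\Z^k).
$$
This holds if $\vec z=\vec0$ or $X=\vec x\,\trans{\vec z}$. Conversely, if
it holds and $z_j\ne0$, then $m=e_j$ gives $X=\vec x\,\trans{\vec z}$ for
the unique vector $\vec x=Xe_j/z_j$. \qed

\subsection{The midpoint identity}

Fix a homomorphism $\varphi=\varphi_{X,Y,\vec z}$, and set
$$
A_\lambda:=\begin{pmatrix}Y+\lambda X\\ \trans{\vec z}\end{pmatrix}
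:\R^k\to\R^{k+1}\qquad(\lambda\in\R).
$$

\begin{lem}\label{L:mid}
Let $p,q\in\R^{k+1}$, and let $\lambda$ be the last coordinate of
$\frac12(p+q)$. Then, for $n\in\Z^k$,
$$
\varphi(n)p=q\iff q-p=A_\lambda n.
$$
\end{lem}

\begin{proof}
Write $p=(\vec v,t)$. The last component of either equation says that
$q_{k+1}=t+\langle\vec z,n\rangle$. When this holds, we have
$\lambda=t+\frac12\langle\vec z,n\rangle$, and \eqref{E:action} reads
$\varphi(n)p=p+A_\lambda n$.
\end{proof}

\subsection{A criterion for proper discontinuity}

Let $S_r:=\{p\in\R^{k+1}:|p|\le r\}$ and
$\Gamma_r:=\{n\in\Z^k:\varphi(n)S_r\cap S_r\ne\emptyset\}$.

\begin{prop}\label{P:crit}
The following are equivalent:
\begin{enumerate}
\item[\upshape(i)] $\varphi\in R(\Gamma,G;\R^{k+1})$.
\item[\upshape(ii)] $\Gamma_r$ is finite for every $r>0$.
\item[\upshape(iii)] $A_\lambda:\R^k\to\R^{k+1}$ is injective for every
$\lambda\in\R$.
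\end{enumerate}
\end{prop}

\begin{proof}
(i) $\Leftrightarrow$ (ii):
By definition (i) implies (ii). Under (ii), the stabilizer of any point is
a finite subgroup of $\Z^k$, hence zero. So $\varphi$ is injective and the
action is free, and (ii) is then the definition of proper discontinuity.

\smallskip
(iii) $\Rightarrow$ (ii):
By compactness,
$$
c:=\min\{|A_\lambda u|:|\lambda|\le r,\ u\in\R^k,\ |u|=1\}>0.
$$
If $\varphi(n)p=q$ with $p,q\in S_r$, then $|\lambda|\le r$ in
Lemma~\ref{L:mid}, whence
$$
c|n|\le|A_\lambda n|=|q-p|\le2r.
$$
Thus $\Gamma_r$ is finite.

\smallskip
(ii) $\Rightarrow$ (iii):
Suppose $A_\lambda u=0$ with $u\ne0$. For $j=1,2,\dots$, round down the
coordinates of $ju$ to obtain $n_j\in\Z^k$. Then $|n_j|\to\infty$, while
$d_j:=A_\lambda n_j=A_\lambda(n_j-ju)$ is bounded. With
$o:=(\vec0,\lambda)$, Lemma~\ref{L:mid} gives
$$
\varphi(n_j)\bigl(o-\tfrac12d_j\bigr)=o+\tfrac12d_j.
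$$
Hence a single $\Gamma_r$ contains all the $n_j$, contrary to (ii).
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T:R}}

By Propositions~\ref{P:hom} and \ref{P:crit}, it remains to read off
condition (iii) on $M_1$ and $M_2$.

For $\varphi=\Psi_1(\vec x,Y,\vec z)$, the matrix
$X=\vec x\,\trans{\vec z}$ vanishes on $\vec z^{\,\perp}$. Hence
$\Ker A_\lambda=\Ker Y\cap\vec z^{\,\perp}$ for all $\lambda$, and (iii)
means $\rank(\trans Y,\vec z)=k$.

For $\varphi=\Psi_2(X,Y)$, the last row of $A_\lambda$ is zero, and (iii)
means $\det(Y+\lambda X)\ne0$ for all $\lambda\in\R$.

These are the conditions defining $M_1^r$ and $M_2^r$. \qed

\begin{rem}\label{R:credit}
The algebra behind Lemma~\ref{L:mid} is classical. If $N^3=0$, then
$\exp N$ equals the Cayley transform $(I-\frac12N)^{-1}(I+\frac12N)$; in
other words, the implicit midpoint rule integrates $\dot p=Np$ exactly.

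The closest earlier argument that we know is due to P\"uttmann
\cite[\S3]{puttmann}, for connected complex unipotent groups. She reduces
the two-step case to actions that are linear in the group variables. She
also proves that free affine actions of degree two are proper, using
compactness of a unit sphere and a local estimate of the quadratic term.
At the midpoint that term disappears, so neither a reduction nor such an
estimate is required. Our rounding step is the elementary instance of the
cocompactness idea in \cite[Lemma~2.3]{kobayashi89}.
\end{rem}

\section{Deformation space}

We now divide by conjugation. Each conjugacy class turns out to be an
affine subspace in the coordinates $(X,Y,\vec z)$, and we represent it by
its point nearest to the origin.

\subsection{Description of $\T(\Gamma,G;\R^{k+1})$}

We abbreviate the parameter space and the deformation space to $R$ and
$\T$. Let $\pi:R\to\T$ be the quotient map, and
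$\overline\Psi_i:=\pi\circ\Psi_i$ on $M_i^r$. Put
\begin{align*}
D_1&:=\{(\vec x,Y,\vec z)\in M_1:Y\vec z=\vec0,\ \rank Y=k-1\},\\
D_2&:=\{(X,Y)\in M_2^r:\Trace(X\,\trans Y)=0\}.
\end{align*}

\begin{thm}[{Kobayashi--Nasrin \cite[\S5.1]{KN}}]\label{T:T}
We have $D_i\subset M_i^r$, and
$\overline\Psi_1\cup\overline\Psi_2:D_1\cup D_2\to\T$ is a bijection.
\end{thm}

\begin{corollary}[{\cite[\S5.1]{KN}}]\label{C:dim}
Some open dense subset $\T'$ of $\T$ is a smooth manifold with
$$
\dim\T'=\begin{cases}
2k^2-1&(k\text{ even}),\\
2k^2-2&(k\text{ odd},\ k\ge3),\\
2&(k=1).
\end{cases}
$$
\end{corollary}

Here $\dim\T'$ is the largest dimension of a component. This reading is
forced, since $\T$ always has an open piece of dimension $k^2+k$, as the
proof will show.

\subsection{Proof of Theorem~\ref{T:T}}

By \eqref{E:product}, conjugation by $g(\vec a,\vec b,c)$ sends
$g(\vec x,\vec y,z)$ to $g(\vec x,\vec y+z\vec a-c\vec x,z)$. Hence the
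conjugates of $\varphi_{X,Y,\vec z}$ are the $\varphi_{X,Y',\vec z}$ with
$$
Y'\in Y+W,\qquad
W:=\{\vec a\,\trans{\vec z}-cX:\vec a\in\R^k,\ c\in\R\}.
$$
For the inner product $\Trace(P\,\trans Q)$ on $M(k,\R)$, each coset of $W$
has exactly one point in
$$
W^\perp=\{Y:Y\vec z=\vec0,\ \Trace(X\,\trans Y)=0\}.
$$
On $M_2^r$ these equations define $D_2$. On $M_1$ the second equation
follows from the first, because
$\Trace(\vec x\,\trans{\vec z}\,\trans Y)=\langle\vec x,Y\vec z\rangle$.
The first says that $\vec z$ is orthogonal to the columns of $\trans Y$,
and so gives $\rank(\trans Y,\vec z)=\rank Y+1$. Thus the subset of $M_1^r$
defined by these equations is $D_1$. Now apply Theorem~\ref{T:R}. \qed

\subsection{Proof of Corollary~\ref{C:dim}}

The topology of $R$ is that of the triples $(X,Y,\vec z)$, and $\pi$ is an
open map. Hence, if the orthogonal projection of $Y$ to $W^\perp$ is
continuous on a $G$-invariant open set $U\subset R$, then $\pi(U)$ is open
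and homeomorphic to the set of representatives lying in $U$. We apply this
to two sets $U_1$ and $U_2$.

\medskip\noindent
\textbf{The part $\vec z\ne\vec0$.}\enspace
The set $U_1:=\Psi_1(M_1^r)$ is open in $R$ and invariant. On it, both
$\vec x=X\vec z/|\vec z|^2$ and the projection
$Y-Y\vec z\,\trans{\vec z}/|\vec z|^2$ are continuous. So $\pi(U_1)$ is
homeomorphic to $D_1$. This is a non-empty open subset of the manifold
$\{(\vec x,Y,\vec z)\in M_1:Y\vec z=\vec0\}$, of dimension $k^2+k$.

If $k=1$, then $M_2^r=\{(0,Y):Y\ne0\}$ and
$\Psi_2(0,Y)=\lim_{z\to0}\Psi_1(0,Y,z)$. Thus $U_1$ is dense, and we take
$\T':=\pi(U_1)$. From now on let $k\ge2$.

\medskip\noindent
\textbf{The part $\vec z=\vec0$.}\enspace
We identify $M_2^r$ with its image in $R$. A pair $(X,Y)$ lies in $M_2^r$
if and only if $Y$ is invertible and $B:=Y^{-1}X$ has no non-zero real
eigenvalue. The algebraic multiplicity of $0$ as an eigenvalue of $B$ then
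has the parity of $k$, and it equals $k-\deg_\lambda\det(Y-\lambda X)$.
Let $U_2\subset M_2^r$ be the set where this multiplicity is at most one
(the generic set of \cite[\S2.4]{KN}). The degree formula shows that $U_2$
is open in $M_2^r$ and invariant under $Y\mapsto Y-cX$. It is also open in
$R$, because $\rank X\ge2$ on $U_2$ and $\rank X\le1$ on $U_1$.

Next, $U_2$ is dense in $M_2^r$. Indeed, for $(X,Y)\in M_2^r$, the matrix
$B$ is block triangular in a suitable real basis. Its diagonal blocks are
$2\times2$ matrices without real eigenvalues, matrices
$\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$, and one
$1\times1$ zero block if $k$ is odd. Keep $Y$ fixed and replace each block
of the second kind by
$$
\begin{pmatrix}0&a+\varepsilon\\-\varepsilon&0\end{pmatrix},
\qquad\varepsilon\ne0\text{ small},\quad a\varepsilon\ge0.
$$
The new block has no real eigenvalue, so we obtain a nearby point of
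$U_2$. In particular $U_2\ne\emptyset$, since $(0,I_k)\in M_2^r$.

We use $(Y,B)$ as coordinates, and recall that non-real eigenvalues stay
non-real under small perturbations. For even $k$, the set $U_2$ is
therefore open in $GL(k,\R)\times M(k,\R)$. For odd $k$, it is open in the
hypersurface $\det B=0$. This hypersurface is smooth along $U_2$, because
$\frac{d}{ds}\det(B+sI_k)|_{s=0}\ne0$ when $0$ is a simple eigenvalue.
Hence $U_2$ is a manifold of dimension $2k^2$ or $2k^2-1$, respectively.

Along the curves $c\mapsto(X,Y-cX)$ in $U_2$, the function
$\Trace(X\,\trans Y)$ has the constant derivative
$-\Trace(X\,\trans X)\ne0$. Its zero set $D_2\cap U_2$ is thus a non-empty
smooth hypersurface of $U_2$. The projection
$Y-\bigl(\Trace(X\,\trans Y)/\Trace(X\,\trans X)\bigr)X$ is continuous on
$U_2$. So $\pi(U_2)\simeq D_2\cap U_2$ is a manifold of dimension $2k^2-1$
for even $k$ and $2k^2-2$ for odd $k$. In either case this exceeds
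$k^2+k$.

The sets $\pi(U_1)$ and $\pi(U_2)$ are disjoint and open, and their union
is dense. This union is the required $\T'$. \qed

\end{document}
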